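\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm,mathtools,fullpage,hyperref}

\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\Su}{\mathcal S}
\newcommand{\f}{\mathfrak f}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Lipschitz regularity down to zero temperature]{Lipschitz regularity and Gaussian concentration for the Bernoulli directed polymer down to zero temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fukushima and Junk showed that, in the super-critical phase of oriented percolation, the free energy of the directed polymer in Bernoulli environment is continuous at zero temperature and in the percolation parameter. We prove that it is locally Lipschitz in both variables, and that the zero temperature limit is reached at rate $O((\log\beta/\beta)^{3/2})$. The proofs give Gaussian concentration on the scale $\sqrt n$, uniformly in the temperature. We also show that the rate $O(e^{-\beta})$ suggested by first order perturbation is false near the critical point, in every dimension.
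\end{abstract}
\maketitle

\section{Introduction}
In super-critical oriented percolation on $\Z_+\times\Z^d$, the number of open paths of length $n$ from a percolation point is $e^{\alpha_pn+o(n)}$. The problem of counting these paths was raised by Darling~\cite{Dar}, and the existence of $\alpha_p$ is due to Garet--Gou\'er\'e--Marchand~\cite{GGM}. Fukushima--Junk~\cite{FJ} identified $\alpha_p$ as the zero temperature limit of the free energy of a directed polymer, and proved that it is continuous in $p$. Their theorem states no modulus of continuity in either variable.

We make their theorem quantitative in three ways.
\begin{itemize}
\item The free energy is locally Lipschitz in $p$, uniformly in the temperature. This modulus is optimal.
\item At inverse temperature $\beta$, the free energy exceeds $\alpha_p$ by at most $C(\log\beta/\beta)^{3/2}$. Near the critical point the excess is at least $e^{-\kappa\beta}$ for some $\kappa<1$.
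\item The finite volume free energy satisfies a Gaussian concentration inequality, uniformly in the temperature.
\end{itemize}

\section{Setting and known results}
We use the model of~\cite{FJ}. Let $d\ge1$, put $D=2d+1$, and let $|\cdot|$ be the $\ell^1$-norm. Under $\P=\P_p$, the sites $(t,x)\in\Z\times\Z^d$ are independently \emph{open} ($\omega(t,x)=0$) with probability $p$, and \emph{closed} ($\omega(t,x)=1$) otherwise. The set $\{t\}\times\Z^d$ is the \emph{slice} $t$, and $\F_k$ is generated by the slices $1,\dots,k$.

A \emph{path} is a map $\pi\colon\{s,\dots,t\}\to\Z^d$ with $|\pi(r+1)-\pi(r)|\le1$. For a time interval $I$, let $H_I(\pi)=\sum_{r\in I}\omega(r,\pi(r))$. The path is \emph{open} if $H_{(s,t]}(\pi)=0$, so the state of its first site is ignored. We write $\leftrightarrow$ for connection by an open path and set $\Su=\{(0,0)\leftrightarrow\infty\}$. There is $p_c\in(0,1)$ such that $\P_p(\Su)>0$ if and only if $p>p_c$; see~\cite{BG,GH}.

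For $\beta\in[0,\infty]$, the \emph{weight} of $\pi$ is $e^{-\beta H_{(s,t]}(\pi)}$. At $\beta=\infty$ this means the indicator that $\pi$ is open. Let $Z_n=Z_n^\beta$ be the total weight of the paths of length $n$ from $(0,0)$.

\begin{theorem}[\cite{CSY,GGM}]
Let $p>p_c$. The limit $\f(\beta,p)=\lim_n\frac1n\log Z_n^\beta\in[0,\log D]$ exists and is deterministic. The convergence holds almost surely and in $L^1$ if $\beta<\infty$, and almost surely on $\Su$ if $\beta=\infty$.
\end{theorem}

Thus $\alpha_p=\f(\infty,p)$. Put $a_n=a_n^\beta=\E[\log Z_n^\beta\mid\Su]$. The closest earlier result is the following.

\begin{theorem}[{\cite[Theorems 3.1--3.3]{FJ}}]\label{thm:FJ}
Let $p_0>p_c$ and $\delta,r>0$. Uniformly in $p\ge p_0$ and $\beta\in[0,\infty]$,
\[
\P\big(|\log Z_n-a_n|\ge n^{\frac12+\delta}\,\big|\,\Su\big)=O(n^{-r}),\qquad |a_n-n\f(\beta,p)|=O(n^{\frac12+\delta}).
\]
Moreover, $\f(\beta,p)\to\alpha_p$ as $\beta\to\infty$, and $\alpha_p$ is continuous on $(p_c,1]$.
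\end{theorem}

At a fixed positive temperature, Gaussian concentration is known~\cite{LW}, and for a class of continuous environments the scale $\sqrt n$ can be lowered by a logarithmic factor~\cite{AZ}. The constants in these results depend on $\beta$. For the chemical distance in unoriented percolation, Lipschitz continuity in $p$ was proved in~\cite{CD,CNN}.

We also record an elementary inequality: for $p_c<p\le q\le1$ and $\beta\in[0,\infty]$,
\begin{equation}\label{eq:thin}
\f(\beta,q)\ge\alpha_p+\log\frac{\bar w}{p},\qquad \bar w=q+(1-q)e^{-\beta}.
\end{equation}
It follows by thinning, as in~\cite{Lac}. Given $\omega$ with law $\P_q$, open the sites of a second configuration independently with probabilities $pe^{-\beta\omega(t,x)}/\bar w$. This configuration has law $\P_p$, and its number of open paths has conditional mean $(p/\bar w)^nZ_n^\beta(\omega)$. Markov's inequality and the Borel--Cantelli lemma give~\eqref{eq:thin}.

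\section{Main results}
Fix $p_0>p_c$. The constants $C,c>0$ in the first three theorems depend only on $d$ and $p_0$. We begin with the finite volume estimates.

\begin{theorem}\label{thm:conc}
For all $p\ge p_0$, $\beta\in[0,\infty]$, $n\ge1$ and $t\ge0$,
\[
\P\big(|\log Z_n^\beta-a_n^\beta|\ge t\,\big|\,\Su\big)\le Ce^{-ct^2/n}.
\]
\end{theorem}

\begin{theorem}\label{thm:NRF}
For all $p\ge p_0$, $\beta\in[0,\infty]$ and $n\ge2$,
\[
-C\sqrt n\le n\f(\beta,p)-a_n^\beta\le C\sqrt{n\log n}.
\]
\end{theorem}

The next statement is our main result.

\begin{theorem}\label{thm:main}
For all $p_0\le p\le q\le1$,
\begin{align}
0\le\f(\beta,q)-\f(\beta,p)&\le C(q-p),&&\beta\in[0,\infty],\label{eq:lip}\\
0\le\f(\beta,p)-\alpha_p&\le C\Big(\frac{\log\beta}{\beta}\Big)^{3/2},&&\beta\in[2,\infty).\label{eq:rate}
\end{align}
In particular, $\f$ is a Lipschitz function of $(1/\beta,p)\in[0,\infty)\times[p_0,1]$.
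\end{theorem}

The last assertion follows from the two bounds. Indeed, $\f$ is convex, non-increasing and $1$-Lipschitz in $\beta$, so~\eqref{eq:rate} bounds its one-sided derivatives in $\beta$ by $C\beta^{-2}$.

By~\eqref{eq:thin} we have $\alpha_q-\alpha_p\ge q-p$, so~\eqref{eq:lip} has the right order. The same inequality gives $\f(\beta,p)-\alpha_p\ge\log(1+e^{-\beta}(1-p)/p)$. Equality holds whenever $\alpha_p=\log(pD)$, because $\f(\beta,p)\le\log((p+(1-p)e^{-\beta})D)$ by Jensen's inequality. It is therefore natural to guess that the true order in~\eqref{eq:rate} is $e^{-\beta}$ throughout the super-critical phase. We disprove this.

\begin{theorem}\label{thm:slow}
For every $d\ge1$ there are $p_1>p_c$ and $\kappa<1$ such that, for every $p\in(p_c,p_1)$,
\begin{enumerate}
\item[(i)] $\alpha_p<\log(pD)$;
\item[(ii)] $\f(\beta,p)-\alpha_p\ge e^{-\kappa\beta}$ for all sufficiently large $\beta$.
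\end{enumerate}
\end{theorem}

\begin{remark}
For $d\ge3$, part (i) is the existence of an intermediate phase. Lacoin~\cite{Lac} proved it for sufficiently spread-out bond models with $d\ge5$, and conjectured it for all lattice models. The known results for $d\le2$ are also reviewed there. Our proof of (i) adapts the method of Junk--Lacoin~\cite{JL1,JL2}.
\end{remark}

\begin{remark}
We do not determine the exact rate in $\beta$. We expect that $\f(\beta,p)-\alpha_p$ decays exponentially for every $p>p_c$, but~\eqref{eq:rate} is the best upper bound we can prove. We also leave open the question in~\cite{FJ} on the growth rate of maximal paths in the sub-critical phase.
\end{remark}

\section{Technical difficulty and new ideas}
The obstacle identified in~\cite{FJ} is that a path may travel along the boundary of the percolation cone. If such a path is cut, there need not be a short detour. Fukushima and Junk overcome this by inserting an independent slab into the environment, and this idea underlies our work too. Their slab repairs all paths at once. Its length must therefore grow with $n$, which excludes bounds of the exact order.

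We only repair a fixed proportion of the partition function. A slab of length $O(j)$ achieves this outside an event of probability $Ce^{-cj}$, with no volume factor (Lemma~\ref{lem:slab}). On that event we try again at scale $2j$, and so on. The loss at each failed attempt is bounded by the influence of a larger time window. This gives a closed system of inequalities, which forces a window of length $j$ to have influence $O(j)$ (Proposition~\ref{prop:infl}). Both~\eqref{eq:lip} and Theorem~\ref{thm:conc} follow from this estimate.

For~\eqref{eq:rate} we use slabs in another way. Inserting a slab of length $m$ raises $\log Z_n$ by $m\f+O(\sqrt{m\log m})$ in $L^1$. On the other hand, if the polymer visits a closed site, then a slab of length of order $\beta$ produces an extra gain of order $\beta$. This happens even if the slab is inserted a time of order $\beta^2/\log\beta$ later. Closed sites must therefore be rare.

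\section{Toolbox}
Fix $p_*\in(p_c,p_0)$. Unless stated otherwise, constants depend only on $d$, on $p_0$ and on the number $K$ introduced in Section~\ref{sec:infl}. A \emph{dyadic} number is an element of $\{1,2,4,\dots\}$.

Let $T_{s,t}(x,y)$ be the total weight of the paths from $(s,x)$ to $(t,y)$, and let $N_{s,t}$ be the same matrix at $\beta=\infty$. Put $Q(x,y)=\1\{|x-y|\le1\}$. Then $T_{r,s}T_{s,t}=T_{r,t}$. Entrywise, $T_{s,t}\le Q^{t-s}$ and $Q^i\le Q^{i+1}$. Let $u_0$ be the row vector $\1_{\{0\}}$, and put $u_t=u_0T_{0,t}$.

In this section the sites are independent, and each is open with probability at least $p_*$. They need not be identically distributed. By coupling, the open sites contain an i.i.d.\ field of \emph{strong} sites of density $p_*$, with independence between different sites preserved.

\subsection{Known results}
We need two estimates on super-critical percolation. They are stated, with references to the proofs, in~\cite[Section 5.1 and Appendix]{FJ}.

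\begin{theorem}\label{thm:perc}
There are $\mathsf v,C,c>0$ such that, for all $m\ge1$, each of the following events has $\P_{p_*}$-probability at most $Ce^{-cm}$:
\begin{enumerate}
\item[(i)] $(0,0)\leftrightarrow(m,\Z^d)$, but $(0,0)\not\leftrightarrow\infty$;
\item[(ii)] $(0,0)\leftrightarrow(m,\Z^d)$, and there is $y$ with $|y|\le\mathsf vm$, $(0,\Z^d)\leftrightarrow(m,y)$ and $(0,0)\not\leftrightarrow(m,y)$.
\end{enumerate}
\end{theorem}

We fix a dyadic number $L\ge\max\{2,6/\mathsf v\}$.

\subsection{Heaviest paths}
The following version of the classical restart argument (see~\cite{Dur}) lets us treat all temperatures together.

\begin{lemma}\label{lem:restart}
For a given site and $j\ge1$, both of the following hold with probability at least $1-Ce^{-cj}$.
\begin{enumerate}
\item[(i)] Among the paths of length $j$ from this site, one of maximal weight ends at the starting point of an infinite strong path.
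\item[(ii)] Among the paths of length $j$ to this site, one of maximal weight starts at a point reached by strong paths from all earlier times.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the site be the origin and put $\tau_0=0$. If $\tau_i<\infty$, choose a path of maximal weight among those of length $\tau_i$. Let $\tau_{i+1}$ be the first time that cannot be reached by a strong path from its endpoint. These are stopping times. Given the past, $\tau_{i+1}-\tau_i$ has the law of the lifetime of a strong cluster. It is infinite with positive probability, and it has an exponential tail when finite, by Theorem~\ref{thm:perc}(i). Hence the last finite $\tau_i$ has an exponential tail.

If this time is at most $j$, continue the chosen path along an infinite strong path. Its weight stays constant, whereas the maximal weight is non-increasing in the length. This proves (i). Part (ii) is the same argument with time reversed. The only change is that each attempt also requires the current site, which has not yet been examined, to be strong.
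\end{proof}

\begin{lemma}\label{lem:back}
Let $1\le j\le s$. With probability at least $1-Cs^de^{-cj}$, for every $x$ with $u_s(x)>0$ there is $x'$ such that
\[
|x'-x|\le2j,\qquad(s,x')\leftrightarrow\infty,\qquad u_s(x')\ge D^{-j}u_s(x).
\]
\end{lemma}

\begin{proof}
Assume that Lemma~\ref{lem:restart}(i) holds at every $(s-j,z)$ with $|z|\le s$. One of the $D^j$ paths of length $j$ to $(s,x)$ has a starting point $z$ and a weight $w$ with $u_{s-j}(z)w\ge D^{-j}u_s(x)$. Let $x'$ be the endpoint provided by Lemma~\ref{lem:restart}(i) at $(s-j,z)$.
\end{proof}

\subsection{Slabs}
The next lemma says that a slab of length $Lj$ is almost as good as $2j$ completely open slices.

\begin{lemma}\label{lem:slab}
Let $A=T_{0,j}$, $S=T_{j,(L+1)j}$ and $B=T_{(L+1)j,(L+2)j}$. There is $C_1>0$ such that, for all $j\ge1$, all finitely supported row vectors $u\ge0$ and all column vectors $v\ge0$,
\[
\P\big(uASBv<e^{-C_1j}\,uAQ^{2j}Bv\big)\le Ce^{-cj}.
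\]
\end{lemma}

\begin{proof}
We may assume that $j$ is large. Let $a(x)$ be the maximal weight of a path of length $j$ from $(0,x)$. Let $b(y)$ be the maximal weight of a path of length $j$ to $((L+2)j,y)$. Enumerate the pairs $(x,y)$ with $|x-y|\le4j$ so that $c_i=u(x_i)v(y_i)$ is non-increasing; only finitely many $c_i$ are non-zero. Put $\xi_i=a(x_i)b(y_i)\le1$ and $\eta_i=(ASB)(x_i,y_i)$. Counting paths gives
\begin{equation}\label{eq:sums}
uAQ^{2j}Bv\le D^{4j}\sum_ic_i\xi_i,\qquad uASBv\ge\sum_ic_i\eta_i.
\end{equation}

We first show that
\begin{equation}\label{eq:pair}
\P(\eta_i<\xi_i)\le Ce^{-cj}.
\end{equation}
Take the two maximal paths given by Lemma~\ref{lem:restart}. The first ends at some $(j,z)$, and the second starts at some $((L+1)j,z')$, where $|z-z'|\le6j\le\mathsf vLj$. Apply Theorem~\ref{thm:perc}(ii), with a union bound over the $O(j^d)$ possible values of $z$. Outside an event of probability $Ce^{-cj}$, the two sites are joined by a strong path. The concatenation has weight $\xi_i$, which proves~\eqref{eq:pair}. Since $\P(\xi_i=1)$ is bounded below, we also get $\P(\eta_i\ge1)\ge c$.

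The variable $\eta_i$ depends only on sites within spatial distance $(L+2)j$ of $x_i$. So there is an integer $J=O(j^{2d+1})$ such that any $J$ indices include $j$ indices for which the $\eta_i$ are independent. Call $g\ge1$ \emph{bad} if $\eta_i<1$ for all $i\in((g-1)J,gJ]$. Each $g$ is bad with probability at most $e^{-cj}$. By Markov's inequality, with probability at least $1-2e^{-cj}$, the bad $g$ carry at most half of $\sum_{g\ge1}c_{gJ}$. In that case
\[
\sum_{i>J}c_i\xi_i\le J\sum_{g\ge1}c_{gJ}\le2J\sum_ic_i\eta_i.
\]
By~\eqref{eq:pair}, with probability at least $1-CJe^{-cj}$ we have $\xi_i\le\eta_i$ for all $i\le J$. On both events, $\sum c_i\xi_i\le(2J+1)\sum c_i\eta_i$. Now use~\eqref{eq:sums}.
\end{proof}

We will apply Lemma~\ref{lem:slab} to random $u$ and $v$ that are independent of $(A,S,B)$, by conditioning on them.

\section{Influence of a time window}\label{sec:infl}
Let $K\ge0$, and let $\psi\colon\Z^d\to(0,\infty)$ satisfy
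\begin{equation}\label{eq:psi}
|\log\psi(x)-\log\psi(y)|\le K|x-y|.
\end{equation}
Normalize it by $\psi(0)=e^{Kn}$. Put
\[
F(z)=\log(1+z),\qquad v_t=T_{t,n}\psi,\qquad Y=F(u_n\psi).
\]
Note that $F(\lambda z)\le F(z)+\log\lambda$ for $\lambda\ge1$. Opening all the sites in the slices $(k-j,k+j]$ changes $Y$ to
\[
Y_{k,j}=F(u_{k-j}Q^{2j}v_{k+j})\ge Y,
\]
which is non-decreasing in $j$. All the values of $F$ that occur below lie in $[0,Cn]$.

\begin{proposition}\label{prop:infl}
Suppose that the sites are independent and open with probability at least $p_*$, and that this probability is the same for all sites after time $k$. Let $\ell$ be dyadic with $L\ell\le\min\{k,n-k\}$. There are a dyadic constant $i_0$ and events $B_{k,j}\in\F_k$, for dyadic $j\le\ell$, with the following properties. First,
\begin{equation}\label{eq:B}
\P(B_{k,j}\mid\F_{k-2j})\le Ce^{-cj}.
\end{equation}
Second, if $R_k=\max(\{i_0\}\cup\{2j:B_{k,j}\text{ occurs}\})$, then
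\begin{equation}\label{eq:infl}
\E[Y_{k,i}-Y\mid\F_k]\le C(1+ne^{-c\ell})\,i\qquad\text{for all dyadic }i\in[R_k,\ell].
\end{equation}
\end{proposition}

\begin{proof}[Proof of~\eqref{eq:lip} assuming Proposition~\ref{prop:infl}]
Monotonicity in $p$ is clear. Let $\beta<\infty$, $\psi\equiv1$ and $p\ge p_0$. Let $g_k(r)$ be the mean of $Y$ when slice $k$ has parameter $r$ and all other slices have parameter $p$. Then $\frac{d}{dp}\E_pY=\sum_{k=1}^ng_k'(p)$.

As a function of slice $k$, the variable $Y$ has the form $\log(1+\sum_xc_xe^{-\beta\omega(k,x)})$ with $c_x\ge0$. Its mixed second differences are non-positive, so $g_k$ is concave. It is also non-decreasing. Hence
\[
g_k'(p)\le\frac{g_k(1)-g_k(p_*)}{p_0-p_*}.
\]
Apply Proposition~\ref{prop:infl} with parameter $p_*$ in slice $k$ and with $\ell$ as large as allowed. Since $R_k$ has an exponential tail,
\[
g_k(1)-g_k(p_*)\le C(1+ne^{-c\ell})\,\E R_k+Cn\,\P(R_k>\ell)\le C+Cne^{-c\min\{k,n-k\}}.
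\]
The final bound is trivial if $\min\{k,n-k\}<L$. Summing over $k$ gives $\frac d{dp}\E_pY\le Cn$. As $\frac1n\E_pY\to\f(\beta,p)$, this proves~\eqref{eq:lip} for $\beta<\infty$. Let $\beta\to\infty$ and use Theorem~\ref{thm:FJ} for the remaining case.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:infl}]
Since $Q\psi\le De^K\psi$, we have $v_s\le(De^K)^mT_{s,n-m}\psi$. If $k\le s\le s+m\le n$, then $T_{s,n-m}\psi$ has the same law as $v_{s+m}$. So, for every deterministic, finitely supported $u\ge0$,
\begin{equation}\label{eq:shift}
\E F(uv_s)\le\E F(uv_{s+m})+Cm.
\end{equation}

In the rest of the proof $i$ and $j$ are dyadic. Put $h_j=\E[Y_{k,j}-Y\mid\F_k]\ge0$. For $j\le\ell$, let
\[
X_j=F(u_{k-j}Q^{2j}v_{k+(L-1)j}),\qquad E_j=\{Y<X_j-C_1j\}.
\]
Thus $X_j$ is obtained by replacing a window of length $Lj$ by $2j$ open slices. By monotonicity and~\eqref{eq:shift},
\begin{equation}\label{eq:X}
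X_j\le Y_{k,Lj},\qquad\E[X_j-Y\mid\F_k]\ge h_j-Cj.
\end{equation}
Let $\mathcal G_j$ be generated by the slices outside $(k-2j,k+Lj]$. Lemma~\ref{lem:slab} gives $\P(E_j\mid\mathcal G_j)\le Ce^{-2c_2j}$ for some $c_2>0$.

For $j<\ell$, put $W_j=Y_{k,2Lj}-X_{2j}+C_1j$. Let $W_\ell$ be a constant $Cn$ that exceeds all the $X_j$. Each $W_j$ is positive and $\mathcal G_j$-measurable. We claim that, for $i\le\ell$,
\begin{equation}\label{eq:tele}
X_i-Y\le C_1i+\sum_{i\le j\le\ell}W_j\1_{E_j}.
\end{equation}
This is clear if $E_\ell$ occurs. Otherwise, let $J\ge i$ be the first scale at which $E_J$ fails. Then
\[
X_i-Y\le X_i-X_J+C_1J=C_1i+\sum_{i\le j<J}(X_j-X_{2j}+C_1j),
\]
and each summand is at most $W_j\1_{E_j}$. This proves~\eqref{eq:tele}.

Define
\[
\pi_j=\frac{\E[W_j\1_{E_j}\mid\F_k]}{\E[W_j\mid\F_k]},\qquad B_{k,j}=\{\pi_j>e^{-c_2j}\}.
\]
Because $W_j$ is $\mathcal G_j$-measurable, the denominator is $\F_{k-2j}$-measurable. Conditioning on $\mathcal G_j$ in the numerator then gives $\E[\pi_j\mid\F_{k-2j}]\le Ce^{-2c_2j}$. Markov's inequality yields~\eqref{eq:B}.

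If $2Lj\le\ell$, we use the bound $\E[W_j\mid\F_k]\le h_{2Lj}+Cj$, which follows from~\eqref{eq:X}. For the other $j$ we use $W_j\le Cn$. Take conditional expectations in~\eqref{eq:tele} and apply~\eqref{eq:X} once more. For $R_k\le i\le\ell$, this gives
\[
h_i\le Ci+\sum_{i\le j\le\ell/(2L)}e^{-c_2j}h_{2Lj}+Cne^{-c\ell}.
\]
Hence the finite number $\sigma=\max_{R_k\le i\le\ell}h_i/i$ satisfies
\[
\sigma\le C(1+ne^{-c\ell})+\sigma\sum_{j\ge i_0}2Lje^{-c_2j}.
\]
Choose $i_0$ so that the last sum is at most $1/2$. Then~\eqref{eq:infl} follows.
\end{proof}

\section{Concentration inequality}
From now on the environment is i.i.d.\ with $p\ge p_0$. Theorem~\ref{thm:conc} follows from the case $\psi\equiv1$ of the next proposition, since $\P(\Su)\ge c$.

\begin{proposition}\label{prop:conc}
Let $\psi$ satisfy~\eqref{eq:psi}, and put $a_n(\psi)=\E[\log(u_n\psi)\mid\Su]$. For all $\beta\in[0,\infty]$, $n\ge1$ and $t\ge0$,
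\[
\P\big(\log(u_n\psi)\ge a_n(\psi)+t\big)+\P\big(\Su,\ \log(u_n\psi)\le a_n(\psi)-t\big)\le Ce^{-ct^2/n}.
\]
\end{proposition}

We normalize $\psi$ as in Section~\ref{sec:infl} and first prove a bound at one scale.

\begin{lemma}\label{lem:conc}
For every dyadic $\ell$ with $\sqrt n\le\ell\le n/(L(L+2))$, there is a number $y_\ell$ such that
\[
\P(Y>y_\ell+C\ell)+\P(\Su,\ Y<y_\ell-C\ell)\le Ce^{-c\ell^2/n}.
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:conc} assuming Lemma~\ref{lem:conc}]
Let $y$ be a median of $Y$ given $\Su$. If $\ell/\sqrt n$ is large, the lemma implies $|y-y_\ell|\le C\ell$. Therefore
\[
\P(Y\ge y+t)+\P(\Su,\ Y\le y-t)\le Ce^{-ct^2/n}
\]
for $C\sqrt n\le t\le cn$. Since $0\le Y\le Cn$, this extends to all $t\ge0$ and all $n$ after changing the constants. We always have $\log(u_n\psi)\le Y$. On $\Su$ we have $u_n\psi\ge1$, and hence $Y\le\log(u_n\psi)+\log2$. Integrating the tails gives $|a_n(\psi)-y|\le C\sqrt n$, and the proposition follows.
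\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:conc}]
Put $M_k=\E[Y\mid\F_k]$, $k_0=L\ell$ and $k_1=n-L\ell$. Since $\sqrt n\le\ell\le n$, any error probability of the form $Cn^Ce^{-c\ell}$ is at most $C'e^{-c'\ell^2/n}$. We call such events \emph{negligible}.

\emph{Step 1: the beginning.} Let $X=F(u_0Q^{k_0}v_{(L+1)k_0})$ and $y_\ell=\E X$. By~\eqref{eq:shift}, $M_{k_0}\le y_\ell+C\ell$. On the event $\mathcal A=\{(0,0)\leftrightarrow(k_0,\Z^d)\}$ we have $u_{k_0}Q^{k_0}\ge u_0$. So Lemma~\ref{lem:slab} with $j=k_0$ gives
\[
\E[(X-C_1k_0-Y)^+\1_{\mathcal A}]\le Cne^{-c\ell}.
\]
Here $\Su\subset\mathcal A\in\F_{k_0}$, and $X$ is independent of $\F_{k_0}$. By Markov's inequality, $M_{k_0}\ge y_\ell-C\ell$ on $\Su$, outside a negligible event.

\emph{Step 2: the end.} Let $Y'=F(u_{k_1}\psi)$. We always have $Y\le Y'+C\ell$. Apply Lemma~\ref{lem:back}, with $s=k_1$ and $j=\ell$, to a maximizer of $u_{k_1}(x)\psi(x)$. This gives $Y\ge Y'-C\ell$ outside a negligible event. As $Y'$ is $\F_{k_1}$-measurable, Markov's inequality gives $|M_{k_1}-Y'|\le C\ell$ outside a negligible event. The same then holds for $|Y-M_{k_1}|$.

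\emph{Step 3: increments in the middle.} It remains to show that
\begin{equation}\label{eq:middle}
\P(|M_{k_1}-M_{k_0}|>C\ell)\le Ce^{-c\ell^2/n}.
\end{equation}
Let $k_0\le s<t\le k_1$, and let $\widetilde Y$ be obtained from $Y$ by opening the slices $(s,t]$. Then $\E[\widetilde Y\mid\F_s]=\E[\widetilde Y\mid\F_t]$. Also $Y\le\widetilde Y\le\min\{Y_{s,j},Y_{t,j}\}$ for $t-s\le j\le\ell$. Applying~\eqref{eq:infl} at both $s$ and $t$, we get
\begin{equation}\label{eq:incr}
|M_t-M_s|\le Cj\qquad\text{for dyadic $j$ with }\max\{R_s,R_t,t-s\}\le j\le\ell.
\end{equation}

\emph{Step 4: stopping times.} We sample $M$ at times when $R$ is bounded. Write the bound in~\eqref{eq:B} as $Ce^{-4\gamma j}$, and put
\[
V_s=1+\sum_{(k,j):\ k-2j\le s\le k}e^{\gamma(j+k-s)}\,\P(B_{k,j}\mid\F_s),
\]
where $k\in[k_0,k_1]$ and $j\le\ell$ is dyadic. Then $\E V_s\le C$ and $R_s\le C(1+\log V_s)$. The terms of $V_{s+1}$ with $k-2j=s+1$ sum to at most $C$. Every other term has conditional mean $e^{-\gamma}$ times the corresponding term of $V_s$. Thus
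\[
\E[V_{s+1}\mid\F_s]\le e^{-\gamma}V_s+C.
\]
Choose $C_2$ so that the right side is at most $e^{-\gamma/2}V_s$ when $V_s>C_2$. Define
\[
\tau_0=k_0,\qquad\tau_{i+1}=k_1\wedge\min\{s>\tau_i:V_s\le C_2\}.
\]
Note that $\tau_n=k_1$. The process $e^{\gamma(s-\tau_i)/2}V_s$, started at $\tau_i+1$ and stopped at $\tau_{i+1}$, is a supermartingale. Hence, on $\{\tau_i<k_1\}$,
\begin{equation}\label{eq:return}
\E\big[e^{\gamma(\tau_{i+1}-\tau_i)/2}V_{\tau_{i+1}}\,\big|\,\F_{\tau_i}\big]\le CV_{\tau_i}.
\end{equation}
Let $\mathcal H_0$ be trivial and $\mathcal H_i=\F_{\tau_i}$ for $i\ge1$. Put
\[
\Delta_i=M_{\tau_{i+1}}-M_{\tau_i},\qquad\zeta_i=\big(\tau_{i+1}-\tau_i+\log V_{\tau_i}+\log V_{\tau_{i+1}}\big)\1\{\tau_i<k_1\}.
\]
Then $\E[\Delta_i\mid\mathcal H_i]=0$, and~\eqref{eq:return} gives $\E[e^{c\zeta_i}\mid\mathcal H_i]\le C$. For $i\ge1$ this uses $V_{\tau_i}\le C_2$ on $\{\tau_i<k_1\}$, and for $i=0$ it uses $\E V_{k_0}\le C$.

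By~\eqref{eq:incr}, there is $c_3>0$ such that $|\Delta_i|\le C\zeta_i$ whenever $\zeta_i\le c_3\ell$. Let $\Delta_i'=\Delta_i\1\{\zeta_i\le c_3\ell\}$. Outside a negligible event, $\Delta_i'=\Delta_i$ for all $i<n$. Moreover,
\[
\sum_{i<n}|\E[\Delta_i'\mid\mathcal H_i]|\le Cn^2e^{-c\ell}\le C.
\]
The martingale differences $\Delta_i''=\Delta_i'-\E[\Delta_i'\mid\mathcal H_i]$ have uniformly bounded conditional exponential moments. Hence $\E\exp(\theta\sum_{i<n}\Delta_i'')\le e^{C\theta^2n}$ for $|\theta|\le c$. Take $\theta$ to be a small multiple of $\pm\ell/n$ to obtain~\eqref{eq:middle}.
\end{proof}

\section{Non-random fluctuations}
We abbreviate $\f=\f(\beta,p)$. As in~\cite{FJ}, we use a doubling argument, which goes back to~\cite{Zh}.

\begin{proof}[Proof of Theorem~\ref{thm:NRF}]
Let $Z_n^{(x)}=\sum_yT_{n,2n}(x,y)$, and let $x^*$ maximize $u_n$. Then
\[
(2n+1)^{-d}Z_nZ_n^{(x^*)}\le Z_{2n}\le Z_n\max_{|x|\le n}Z_n^{(x)}.
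\]
By the upper tail in Proposition~\ref{prop:conc} and a union bound, $\log Z_{2n}\le2a_n+C\sqrt{n\log n}$ with probability at least $1-\P(\Su)/4$. By the lower tail, $\log Z_{2n}\ge a_{2n}-C\sqrt n$ with probability at least $\P(\Su)/2$. So $a_{2n}\le2a_n+C\sqrt{n\log n}$.

Next, $Z_n^{(x^*)}$ is an independent copy of $Z_n$. Hence $\log Z_{2n}\ge2a_n-C\sqrt n$ with probability at least $\P(\Su)^2/4$. The upper tail then gives $a_{2n}\ge2a_n-C\sqrt n$.

Divide both inequalities by $2n$ and sum them along $n,2n,4n,\dots$. Since $a_m/m\to\f$ by bounded convergence, the theorem follows.
\end{proof}

We also need a version in which both endpoints are near the origin.

\begin{lemma}\label{lem:vertical}
There is $C_3$ such that, for $m\ge4$ and $r_m=\lceil C_3\sqrt{m\log m}\rceil$,
\[
\P\Big(\sum_{|x|,|y|\le r_m}T_{0,m}(x,y)<e^{m\f-r_m}\Big)\le Cm^{-3}.
\]
\end{lemma}

\begin{proof}
Put $\delta=\sqrt{m\log m}$ and $m'=\lfloor m/2\rfloor$. By Theorems~\ref{thm:conc} and~\ref{thm:NRF}, there is a deterministic $z$ such that $T_{0,m'}(0,z)\ge e^{m'\f-C\delta}$ with probability at least $cm^{-d}$. By symmetry, $T_{m',2m'}(z,0)$ is an independent copy of this variable. So $T_{0,m}(0,0)\ge e^{m\f-C\delta}$ with probability at least $cm^{-2d}$.

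Take $\psi(y)=e^{-|y|}$. The upper tail in Proposition~\ref{prop:conc} now forces $a_m(\psi)\ge m\f-C\delta$. Hence, on $\Su$ and outside an event of probability $Cm^{-d-3}$,
\[
u_m\psi\ge e^{m\f-C\delta},\qquad Z_m\le e^{m\f+C\delta}.
\]
These two bounds imply $\sum_{|y|\le C'\delta}u_m(y)\ge\frac12e^{m\f-C\delta}$ for a suitable $C'$. By a union bound, the translated statement holds for every $x$ with $|x|\le\delta$ and $(0,x)\leftrightarrow\infty$, outside an event of probability $Cm^{-3}$. By Lemma~\ref{lem:restart} and translation in time, such an $x$ exists with probability at least $1-Ce^{-c\delta}$.
\end{proof}

\section{Zero temperature limit}
In this section $\beta$ is finite and large. We put $v_t=T_{t,n}\1$, so that $Z_n=u_tv_t$. The \emph{polymer measure} $\mu_n$ gives each path of length $n$ from the origin a probability proportional to its weight. We write $H_n=H_{(0,n]}$.

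\subsection{The effect of inserting a slab}
Let $e_n=n\f-\E\log Z_n$. The sequence $\E\log Z_n$ is superadditive by Jensen's inequality, and $Z_n\ge(De^{-\beta})^n$. Hence $0\le e_n\le\beta n$.

Call $n$ \emph{regular} if $e_n-e_{n+m}\le\sqrt m$ for all $m\ge1$. A minimizer of $e_n+\sqrt n$ over $n\ge n_0$ is regular, and it satisfies $\sqrt n\le\beta n_0+\sqrt{n_0}$. So there are infinitely many regular $n$, and there is one in $[\beta^{10},\beta^{23}]$.

Let $S$ be a copy of $T_{0,m}$ that is independent of the environment. Then $u_kSv_k$ is the partition function after a slab of length $m$ is inserted at time $k$. It has the law of $Z_{n+m}$. Put
\[
\Gamma_{k,m}=\log(u_kSv_k)-\log Z_n-m\f.
\]

\begin{lemma}\label{lem:insert}
If $n$ is regular and $\sqrt\beta\le m\le L\min\{k,n-k\}$, then $\E|\Gamma_{k,m}|\le C\sqrt{m\log m}$.
\end{lemma}

\begin{proof}
We have $\E\Gamma_{k,m}=e_n-e_{n+m}\le\sqrt m$. So it suffices to bound the mean of the negative part.

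Let $r=r_m$. Write $S=S_1S_2S_3$, where $S_1$ and $S_3$ have length $Lr$. Since $m$ is large, $r$ is smaller than $k$, than $n-k$, and than the length of $S_2$. Apply Lemma~\ref{lem:slab} with $j=r$, first to $S_1$ and then to $S_3$. Outside an event of probability $Ce^{-cr}$,
\[
e^{2C_1r}u_kSv_k\ge u_kQ^{2r}S_2Q^{2r}v_k\ge\sum_xu_k(x)v_k(x)\,(Q^{2r}S_2Q^{2r})(x,x).
\]
By Lemma~\ref{lem:vertical}, each diagonal entry on the right is at least $e^{m\f-Cr}$ with probability at least $1-Cm^{-3}$. These entries are independent of $(u_k,v_k)$. By Markov's inequality, the sum is at least $\frac12e^{m\f-Cr}Z_n$ with probability at least $1-Cm^{-3}$.

Thus $\P(\Gamma_{k,m}<-Cr)\le Cm^{-3}$. Finally, $S(x,x)\ge e^{-\beta m}$, so we always have $\Gamma_{k,m}\ge-(\beta+\log D)m\ge-Cm^3$.
\end{proof}

From now on $K=C_1+L\log D+1$. The next lemma says that a jump at cost $K$ per unit distance is rarely very profitable.

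\begin{lemma}\label{lem:jump}
Let $n$ be regular, $\varrho=\frac12\min\{t,n-t\}$ and $\beta/2\le\lambda\le\varrho$. Then
\[
\P\big(u_t(z)v_t(y)\ge e^{\lambda+K|y-z|}Z_n\text{ for some $y,z$ with }|y-z|\le\varrho\big)\le C\sqrt{\frac{\log\lambda}\lambda}.
\]
\end{lemma}

\begin{proof}
Given such $y$ and $z$, choose a dyadic $j$ with $j\le|y-z|+\lambda/K<2j$. Then $\lambda/(2K)\le j\le2\varrho$ and $u_tQ^{2j}v_t\ge e^{Kj}Z_n$.

Fix $j$ in this range and insert a slab of length $Lj$ at time $t$. By Lemma~\ref{lem:slab}, outside an event of probability $Ce^{-cj}$, the last inequality implies
\[
\Gamma_{t,Lj}\ge(K-C_1-L\log D)j=j.
\]
By Lemma~\ref{lem:insert}, this has probability at most $C\sqrt{\log j/j}$. Sum over $j$.
\end{proof}

\subsection{Upper bound}
Fix a regular $n\in[\beta^{10},\beta^{23}]$. Let $b$ be the largest dyadic number not exceeding $\eps\beta^2/\log\beta$, where $\eps>0$ is a small constant. Let $M$ be the largest dyadic number not exceeding $\beta^4$.

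\begin{lemma}\label{lem:closed}
If $\eps$ is small enough, the following holds for all large $\beta$. Let $I=(s,t]\subset[\beta^6,n-\beta^6]$ with $b\le|I|\le M$, and let $k$ be an integer with $|I|/b\le k\le M$. Then
\[
\E\,\mu_n(k\le H_I<2k)\le C\sqrt{\frac{\log\beta}{\beta k}}.
\]
\end{lemma}

\begin{proof}[Proof of~\eqref{eq:rate} assuming Lemma~\ref{lem:closed}]
Cover $[\beta^6,n-\beta^6]$, up to a remainder of length $O(M)$, by disjoint intervals of length $M$. Let $I_0$ be one of them, and bisect it repeatedly down to length $b$. For a given path, call an interval $I$ of this family \emph{heavy} if $H_I\ge|I|/b$.

Every closed site visited during $I_0$ lies in a heavy interval of length $b$, and hence in a maximal heavy interval. A maximal heavy interval $I\ne I_0$ has $H_I<2|I|/b$, because its parent is not heavy. Therefore
\[
H_{I_0}\le H_{I_0}\1\{H_{I_0}\ge M/b\}+\sum_{I\ne I_0}H_I\1\{|I|/b\le H_I<2|I|/b\}.
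\]
There are $M/(kb)$ intervals of length $kb$. By Lemma~\ref{lem:closed}, with sums over dyadic $k$,
\[
\frac{\E\mu_n(H_{I_0})}M\le C\sqrt{\frac{\log\beta}\beta}\Big(\frac1M\sum_{k\le M}\sqrt k+\frac1b\sum_{k\ge1}\frac1{\sqrt k}\Big)\le C\frac{(\log\beta)^{3/2}}{\beta^{5/2}}.
\]
The uncovered times form a fraction $O(\beta^{-4})$ of $(0,n]$. So the same bound holds for $\frac1n\E\mu_n(H_n)$.

Jensen's inequality gives $\log Z_n^\beta-\log Z_n^{2\beta}\le\beta\mu_n(H_n)$. Condition on $\Su$ and apply Theorem~\ref{thm:NRF} to get
\[
\f(\beta,p)-\f(2\beta,p)\le\frac{C\beta}n\,\E\mu_n(H_n)+C\sqrt{\frac{\log n}n}\le C\Big(\frac{\log\beta}\beta\Big)^{3/2}.
\]
Sum along $\beta,2\beta,4\beta,\dots$ and use Theorem~\ref{thm:FJ}. This proves~\eqref{eq:rate} for large $\beta$. For bounded $\beta\ge2$ it is trivial.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:closed}]
Put $m=t-s$ and $\psi_y(z)=e^{-K|z-y|}$. Let $A(y)$ be the number $a_m(\psi_y)$ of Proposition~\ref{prop:conc}, taken at \emph{zero} temperature. The function $A$ is $K$-Lipschitz. Let $N^{(k)}(x,y)$ count the paths from $(s,x)$ to $(t,y)$ with $H_I<2k$.

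We claim that, with probability at least $1-1/n$, the following hold for all $|x|,|y|\le2n$:
\begin{enumerate}
\item[(a)] $\log N^{(k)}(x,y)\le A(y-x)+C\sqrt{km\log n}+Ck\log n$;
\item[(b)] if $(s,x)\leftrightarrow\infty$, then $\log(N_{s,t}\psi_y)(x)\ge A(y-x)-C\sqrt{m\log n}$;
\item[(c)] the conclusion of Lemma~\ref{lem:back} holds at time $s$, with $j=\lceil C\log n\rceil$.
\end{enumerate}
Part (b) follows from Proposition~\ref{prop:conc}, and (c) from Lemma~\ref{lem:back}. For (a), let $G$ range over the sets of fewer than $2k$ sites in $I\times\{z:|z-x|\le n\}$. There are at most $n^{Ck}$ of them. Let $N^G$ be the matrix $N_{s,t}$ after the sites of $G$ have been opened. Then $N^{(k)}(x,y)\le\sum_G(N^G\psi_y)(x)$. The law of $N^G$ is that of $N_{s,t}$ conditioned on an event of probability at least $p^{2k}$. So Proposition~\ref{prop:conc} gives
\[
\P\big(\log(N^G\psi_y)(x)\ge A(y-x)+\lambda\big)\le Cp^{-2k}e^{-c\lambda^2/m}.
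\]
Take $\lambda=C\sqrt{km\log n}$ and use a union bound over $G$, $x$ and $y$. This proves the claim.

Now suppose that (a)--(c) hold and that $\mu_n(k\le H_I<2k)\ge1/n$. Then there are $x$ and $y$ with
\[
u_s(x)N^{(k)}(x,y)v_t(y)\ge n^{-C}e^{\beta k}Z_n.
\]
Let $x'$ be given by (c). Combining (a) at $x$ with (b) at $x'$, we find
\[
u_s(x')\,(N_{s,t}\psi_y)(x')\,v_t(y)\ge Z_n\exp\big(\beta k-C\sqrt{km\log n}-Ck\log n\big).
\]
Since $m\le kb$, we have $\sqrt{km\log n}\le\sqrt{23\eps}\,\beta k$. Also $u_t(z)\ge u_s(x')N_{s,t}(x',z)$. Keep only the largest term of $(N_{s,t}\psi_y)(x')$. For small $\eps$ and large $\beta$, we obtain a site $z$ with
\[
|y-z|\le2M+C\log n,\qquad u_t(z)v_t(y)\ge e^{\beta k/2+K|y-z|}Z_n.
\]
By Lemma~\ref{lem:jump}, this has probability at most $C\sqrt{\log\beta/(\beta k)}$. The remaining contribution to the expectation is at most $2/n$, which is smaller.
\end{proof}

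\section{Near the critical point}
We now prove Theorem~\ref{thm:slow}. Let $q=Q/D$ be the transition matrix of the lazy walk.

\subsection{The intermediate phase}
Steps 2 and 3 below follow~\cite{JL1,JL2}. The quadratic functional in Step 2 goes back to Carmona--Hu~\cite{CH}. Step 1 verifies, at $p_c$, the hypothesis that this method needs.

\begin{proof}[Proof of Theorem~\ref{thm:slow}(i)]
Put $W_n(x)=(pD)^{-n}N_{0,n}(0,x)$ and $|W_n|=\sum_xW_n(x)$. It suffices to find $n$ such that
\begin{equation}\label{eq:frac}
\sum_x\E\sqrt{W_n(x)}<1\qquad\text{at }p=p_c.
\end{equation}
Indeed, this inequality persists for $p$ slightly above $p_c$. By subadditivity of the square root, $\E\sqrt{|W_{in}|}$ is at most the $i$th power of its left side. This gives $\alpha_p<\log(pD)$.

So let $p=p_c$ and $\chi=1/p-1$. Almost surely, $W_n=0$ for all large $n$.

\emph{Step 1.} We show that
\begin{equation}\label{eq:L2}
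\chi\sum_{i\ge1}q^{2i}(0,0)>1.
\end{equation}
The sum diverges if $d\le2$, so let $d\ge3$. For $a\in(0,1)$, let $q_a$ be the walk that stays put with probability $a$ and otherwise moves to a uniformly chosen neighbor. Put $g(a)=\sum_{i\ge1}q_a^{2i}(0,0)$.

The probability that this walk follows an open path up to time $n$, divided by $p^n$, is a mean-one martingale. Expanding over the collision times of two walks bounds its second moment by $\sum_{l\ge0}(\chi g(a))^l$. The martingale eventually vanishes, so it is unbounded in $L^2$. Hence $\chi g(a)\ge1$ for every $a$. It therefore suffices to show that $g'(1/D)>0$.

Termwise differentiation gives
\[
g'(1/D)=\sum_{i\ge1}2i\,\big(q^{2i-1}(0,0)-q^{2i-1}(0,e_1)\big).
\]
It is justified because, in Fourier variables, the differentiated series is dominated by $C/(1-\hat q)$ for $a$ near $1/D$, and this function is integrable for $d\ge3$. Let $\bar y$ be the reflection of $y$ in the hyperplane $\{y_1=1/2\}$. On the half-space $\{y_1\le0\}$, the matrix $q^m(x,y)-q^m(x,\bar y)$ is the $m$th power of the non-negative matrix $q(x,y)-q(x,\bar y)$. So every term of the series is non-negative. The term $i=2$ is positive, by the path $0,-e_1,-e_1,0$. This proves~\eqref{eq:L2}.

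\emph{Step 2.} Choose $r$ so that $G=\sum_{i=1}^rq^{2i}$ satisfies $\chi G(0,0)>1$. Put $J_k=W_kGW_k^{\top}$ and $I_k=\|W_kq\|_2^2$. Then
\begin{align*}
\E[|W_{k+1}|^2\mid\F_k]&=|W_k|^2+\chi I_k,\\
\E[J_{k+1}\mid\F_k]&=W_kq^2GW_k^\top+\chi G(0,0)I_k\ge J_k+(\chi G(0,0)-1)I_k.
\end{align*}
So $J_k-c|W_k|^2$ is a submartingale for some $c>0$.

Let $\lambda\ge2$, and let $\tau$ be the first time at which $|W_k|\ge\lambda$. Then $|W_\tau|\le\lambda/p$. Optional stopping and extinction give $\E[|W_\tau|;\tau<\infty]=1$, and then $\E[J_\tau;\tau<\infty]\ge c(\lambda-1)$. Since $J_k\le r\|W_k\|_2^2$, we obtain
\begin{equation}\label{eq:loc}
\E\Big[\sum_xW_\tau(x)^2;\tau<\infty\Big]\ge c\lambda,
\end{equation}
with $c$ independent of $\lambda$.

\emph{Step 3.} Define $\widetilde\P$ by running an independent $q$-walk $\pi$ from the origin and opening all the sites it visits. For non-negative $\F_k$-measurable variables $\phi_x$, we have $\widetilde\E[\phi_{\pi(k)}]=\sum_x\E[W_k(x)\phi_x]$. So~\eqref{eq:loc} says that $\widetilde\E[W_\tau(\pi(\tau));\tau<\infty]\ge c\lambda$. The variable in this expectation is at most $\lambda/p$. Hence there is $c_0\in(0,1)$ such that, for every $A>1$, some integer $m_A$ satisfies
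\[
\widetilde\P\big(W_k(\pi(k))\ge A\text{ for some }k\le m_A\big)\ge c_0.
\]
Restart from the walk's position at the first such $k$, and repeat. With probability at least $c_0^i$, the level $A^i$ is reached by time $im_A$.

Take $n=im_A\lceil c_0^{-2i}\rceil$. Let $\mathcal A$ be the event that $\sum_yN_{s,t}(x,y)\ge A^i(pD)^{t-s}$ for some $0\le s<t\le n$ and $|x|\le n$. Independent trials along the walk give $\widetilde\P(\mathcal A^c)\le\exp(-c_0^{-i})$. Markov's inequality gives $\P(\mathcal A)\le Cn^{d+2}A^{-i}$. By the Cauchy--Schwarz inequality on $\mathcal A$ and on its complement,
\[
\sum_x\E\sqrt{W_n(x)}\le(2n+1)^d\,\E\sqrt{|W_n|}\le(2n+1)^d\Big(\P(\mathcal A)^{1/2}+\widetilde\P(\mathcal A^c)^{1/2}\Big).
\]
If $A>c_0^{-6d-4}$, the right side tends to zero as $i\to\infty$. This proves~\eqref{eq:frac}.
\end{proof}

\subsection{Lower bound}
Near $p_c$ it is cheap to make a cluster finite. A finite cluster that contains unusually many paths contributes nothing at zero temperature. At positive temperature, the polymer can use it and leave through a single closed site.

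\begin{proof}[Proof of Theorem~\ref{thm:slow}(ii)]
\emph{Step 1: parameters.} Let $\alpha_c=\lim_{p\downarrow p_c}\alpha_p$. By part (i) and~\eqref{eq:thin}, $\alpha_c<\log(p_cD)$. At $p=p_c$, the integer $N_{0,l}(0,0)\le D^l$ has mean $(p_cD)^lq^l(0,0)$, and $q^l(0,0)\ge cl^{-d/2}$. Split its range into the $O(l)$ intervals $[e^i,e^{i+1})$. For large $l$, some $i$ satisfies $e^i\,\P_{p_c}(N_{0,l}(0,0)\ge e^i)\ge e^{\alpha_cl+4}$. Fix such $l$ and $i$, and put $\sigma=i-\alpha_cl\ge4$. For all $p\ge p_c$,
\begin{equation}\label{eq:block}
\P_p\big(N_{0,l}(0,0)\ge e^{\alpha_cl+\sigma}\big)\ge e^{-(\sigma-4)}.
\end{equation}

Let $U=\{x:|x|\le l\}$. Since $\P_{p_c}(\Su)=0$, we can choose $r$ and then $p_1\in(p_c,1)$ such that, for all $p\in(p_c,p_1)$, part (i) holds and
\begin{equation}\label{eq:p1}
\P_p\big((0,0)\not\leftrightarrow(r,\Z^d)\big)^{(l+1)|U|}\ge e^{-1},\qquad\alpha_pl<\alpha_cl+\tfrac12.
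\end{equation}
Fix such a $p$. Constants may now depend on $p$. For large $\beta$, we have $\f l\le\alpha_cl+\frac12$ and $\f\le\log(pD)-c$. Put
\[
\nu=\lceil\beta/(\sigma-2)\rceil,\qquad m=\nu l+1.
\]

\emph{Step 2: a finite cluster with many paths.} In a slab of length $m$ with transfer matrix $S$, consider the event
\[
\mathcal D_x=\big\{(0,x)\not\leftrightarrow(m,\Z^d),\ N_{0,m-1}(x,x)\ge e^{\nu(\alpha_cl+\sigma)}\big\}.
\]
The event $\mathcal D_0$ contains the intersection of three independent events:
\begin{itemize}
\item the event in~\eqref{eq:block} occurs in each of the $\nu$ consecutive blocks of length $l$;
\item no open path of length $r$ starts in $[0,m-1]\times U$ and has all its later sites in $[1,m-1]\times U^c$;
\item all the sites $(m,x)$ with $|x|\le l+r$ are closed.
\end{itemize}
Indeed, on the second event an open path from the origin is within distance $l+r-1$ of $0$ at time $m-1$. That event has probability at least $e^{-\nu}$, by the FKG inequality and~\eqref{eq:p1}. Thus, for large $\beta$,
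\begin{equation}\label{eq:dead}
\P(\mathcal D_x)\ge ce^{-(\sigma-3)\nu},\qquad S(x,x)\ge e^{\nu(\alpha_cl+\sigma)-\beta}\ge e^{m\f+\nu}\ \text{ on }\mathcal D_x.
\end{equation}

\emph{Step 3: the environment outside the slab.} Let $n$ be regular and $m\le k\le n-m$. Put $\rho(x)=u_k(x)v_k(x)/Z_n$, and let $x^*$ maximize $\rho$. We claim that, for large $\beta$, the environment $\omega$ satisfies
\begin{equation}\label{eq:outer}
\rho(x^*)\ge e^{-\nu/3},\qquad\P(\Gamma_{k,m}>\nu/3\mid\omega)\le\tfrac12
\end{equation}
with probability at least $1/2$. By Lemma~\ref{lem:insert}, the second condition fails with probability $o(1)$ as $\beta\to\infty$, uniformly in $k$ and $n$.

Suppose that the first condition fails. Insert a slab of length $m'=\lfloor\eps\nu\rfloor$, with $\eps>0$ small, and let $N'$ count its open paths. Given $\omega$, the variable $\sum_x\rho(x)N'(x,x)$ has mean
\[
(pD)^{m'}q^{m'}(0,0)\ge2e^{(\f+c)m'}.
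\]
Its variance is at most $(4m'+1)^dD^{2m'}e^{-\nu/3}\le1/2$. By Chebyshev's inequality, $\Gamma_{k,m'}\ge cm'$ with conditional probability at least $1/2$. Lemma~\ref{lem:insert} shows that $\P(\Gamma_{k,m'}\ge cm')=o(1)$. So the first condition also fails with probability $o(1)$, and the claim follows.

\emph{Step 4: conclusion.} Fix $\omega$ satisfying~\eqref{eq:outer}. Insert the slab of length $m$ at time $k$, and condition it on $\mathcal D_{x^*}$. By~\eqref{eq:dead},
\[
u_kSv_k\ge e^{m\f+2\nu/3}Z_n.
\]
Let $Z^\circ$ be the contribution to $u_kSv_k$ from the paths that are open throughout the slab. The event $\mathcal D_{x^*}$ is determined by exploring the forward cluster of $(0,x^*)$ in the slab. On this event, no open crossing of the slab uses an explored site. The unexplored sites remain i.i.d. So the conditional law of $Z^\circ$ is stochastically dominated by the law of $u_kSv_k$ given $\omega$ alone. By~\eqref{eq:outer}, $Z^\circ\le e^{m\f+\nu/3}Z_n$ with conditional probability at least $1/2$.

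In that case, at least half of the total weight comes from paths that visit a closed site in the slab. We have shown that
\[
\E\,\mu_{n+m}\big(H_{(k,k+m]}\ge1\big)\ge\tfrac18\,\P(\mathcal D_0).
\]
Summing over $k$ gives $\E\mu_{n+m}(H_{n+m})\ge\frac{n-2m}{8m}\,\P(\mathcal D_0)$. By Jensen's inequality,
\[
\log Z_{n+m}^{\beta-1}-\log Z_{n+m}^\beta\ge\mu_{n+m}(H_{n+m}).
\]
Take expectations, divide by $n$, and let $n\to\infty$ through regular values. With~\eqref{eq:dead}, this yields
\[
\f(\beta-1,p)-\alpha_p\ge\f(\beta-1,p)-\f(\beta,p)\ge\frac c\beta\exp\Big(-\frac{\sigma-3}{\sigma-2}\,\beta\Big).
\]
Since $\sigma$ depends only on $d$, any $\kappa\in(\frac{\sigma-3}{\sigma-2},1)$ has the required property.
\end{proof}

\end{document}
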